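# A short proof that codegree $n/3+o(n)$ forces a partition into two tight paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that every large $3$-uniform hypergraph on $n$ vertices with minimum codegree at least $(1/3+\alpha)n$ can be partitioned into two tight paths. His proof uses strong hypergraph regularity and lattice-based absorption. We give a short proof that uses neither. It quotes only Erdős's theorem on complete partite hypergraphs and the Chernoff–Hoeffding bound.

## 1. Introduction

Let $H$ be a $3$-uniform hypergraph, or *$3$-graph*. The *neighbourhood* of a pair of distinct vertices is $N(uv)=N_H(uv)=\{w: uvw\in E(H)\}$. The *minimum codegree* $\delta_2(H)$ is the least size of a neighbourhood. A *tight path* is a sequence of distinct vertices in which every three consecutive vertices form an edge.

**Theorem (Han [5]).** *For every $\alpha>0$ there is $n_0$ such that the following holds. If $H$ is a $3$-graph on $n\ge n_0$ vertices with $\delta_2(H)\ge(1/3+\alpha)n$, then $H$ contains two vertex-disjoint tight paths whose union covers $V(H)$.*

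Both the number two and the constant $1/3$ are best possible [5]. The two paths we construct have at least three vertices each.

**Previous work.** To our knowledge, Han's is the only earlier proof. It uses the regular slice lemma [1], a form of the strong hypergraph regularity lemma, with the accompanying counting, restriction and extension lemmas. It also quotes an almost-perfect-matching theorem and a partition lemma for reachability. Leftover vertices are absorbed in triples by $34$-vertex absorbers, and divisibility is settled by a case analysis of index vectors.

Recent work of Chen, Han and Liu [2] at the same codegree still makes its connections through regular slices, and it uses Han's covering lemma. The general Hamiltonicity framework of Lang and Sanhueza-Matamala [8] does not apply directly. It asks for a single tight component with a perfect fractional matching, which need not exist here.

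**What is new.** The contribution is the proof, which simplifies each of the three parts of Han's argument.

1. *Covering.* One extremal choice and one exchange give a partition into $o(n)$ paths (Lemma 1). There is no reduced hypergraph and no iteration.
2. *Connecting.* We find a connecting walk in a random sample of bounded size, and Erdős's theorem turns it into a path (Lemmas 2 and 3).
3. *Absorbing.* We absorb one vertex at a time. Each absorption pushes another vertex out to one of two growing ends. A discrete intermediate value argument decides how far each end should grow. No lattice, parity or divisibility argument is needed.

**Borrowed ideas.** The absorber-and-reservoir scheme is due to Rödl, Ruciński and Szemerédi [11], and the exchange in Lemma 1 is modelled on their argument for almost perfect matchings [12]. Lemma 2 combines Mycroft's observation that there are at most two tight components (see [4]) with Han's use of $K_4^-$ to reverse direction. Combining sampling with Erdős's theorem is a technique of Lang [7] and of Lang and Sanhueza-Matamala [8]. Swapping the middle vertex of a five-vertex path appears in [10] and [5], and our closed sets are a simple form of those in [9]. The use of two vertex classes and two protected ends comes from [5]. Everything we need from these ideas is proved below.

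## 2. Conventions and tools

A *walk* is a sequence of vertices in which every three consecutive vertices form an edge. A *path* is a walk without repeated vertices. In intermediate steps we allow paths with one or two vertices. The *ends* of a path $v_1\dots v_p$ with $p\ge3$ are the ordered pairs $v_2v_1$ and $v_{p-1}v_p$.

A set $R\subseteq V(H)$ is *$\alpha$-rich* if every pair of vertices of $H$, inside $R$ or not, has at least $(1/3+\alpha)|R|$ neighbours in $R$. Deleting at most $\alpha|R|/2$ vertices from an $\alpha$-rich set leaves an $(\alpha/2)$-rich set. We may always assume $\alpha\le 2/3$.

We quote two classical results.

**(E) Erdős [3].** *Fix $m,t\in\mathbb N$ and $\rho>0$, and let $n$ be large. If $S_1,\dots,S_m$ are sets of size at most $n$, then every subset of $S_1\times\dots\times S_m$ with at least $\rho n^m$ elements contains a product $A_1\times\dots\times A_m$ with $|A_1|=\dots=|A_m|=t$.*

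**(H) Chernoff–Hoeffding [6].** *Suppose each of $s$ trials succeeds with probability at least $p$, whatever the earlier outcomes. For $\delta>0$, the probability of at most $(p-\delta)s$ successes is at most $e^{-2\delta^2s}$.*

This form of (H) follows from the binomial case by stochastic domination.

## 3. A partition into few paths

**Lemma 1.** *Let $\varepsilon>0$ and let $n$ be large. Every $n$-vertex $3$-graph $H$ with $\delta_2(H)\ge n/3$ has a vertex partition into at most $\varepsilon n$ paths.*

*Proof.* Put $k=\lceil1/\varepsilon\rceil$. A *tile of size $s$* is a complete $3$-partite subgraph of $H$ with three parts of size $s$. It has a spanning path and a perfect matching. Give it weight $\max(s-k,0)$.

Choose a family of disjoint tiles, each of size at most $3k$, with maximum total weight. Discard the tiles of weight zero, so that at most $n/(3k)\le\varepsilon n/2$ tiles remain. Let $U$ be the set of uncovered vertices. If $|U|\le\varepsilon n/2$ we are done, so suppose not.

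Let $M$ be a union of perfect matchings of the tiles, so $|M|=(n-|U|)/3$. For distinct $u,u'\in U$, let $g(u,u')$ count the edges of $M$ with at least two vertices in $N(uu')$. Then
$$n/3\le |N(uu')|\le |N(uu')\cap U|+|M|+2g(u,u'),$$
and hence
$$|N(uu')\cap U|+2g(u,u')\ge |U|/3. \tag{1}$$
By maximality $H[U]$ contains no tile of size $3k$, so by (E) it has $o(n^3)$ edges. Summing (1) over all $u,u'$ therefore gives $\sum g(u,u')=\Omega(n^3)$.

For each $e\in M$, let $e^*$ be a pair in $e$ that lies in the largest number of these sets $N(uu')$. Then at least $\frac13\sum g(u,u')=\Omega(n^3)$ triples $(u,u',e)\in U\times U\times M$ satisfy $u\ne u'$ and $e^*\subseteq N(uu')$. By (E), these triples include a product $A\times A'\times M'$ with $|A|=|A'|=6k$ and $|M'|=3k$. The three disjoint sets $A$, $A'$ and $\bigcup_{e\in M'}e^*$ form a tile of size $6k$. Split it into two tiles of size $3k$.

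Delete the vertices of the $3k$ edges of $M'$ from the old tiles. Each deleted edge lowers the size of one tile by one, so we lose weight at most $3k$. Adding the two new tiles gains weight $4k$. This contradicts maximality. $\square$

## 4. From few paths to two

**Lemma 2.** *Let $F$ be a $3$-graph on $m$ vertices with $\delta_2(F)>m/3$. Let $c_1d_1$, $c_2d_2$, $c_3d_3$ be ordered pairs of vertices with $c_i\neq d_i$. Then for some $i\ne j$ there is a walk that begins with $c_id_i$ and ends with $d_jc_j$.*

*Proof.* The hypothesis implies that among any three neighbourhoods, two intersect.

For ordered pairs of distinct vertices, write $xy\equiv zw$ if some walk begins with $xy$ and ends with $zw$. This is an equivalence relation, because a step from $xy$ to $yz$ is undone by the walk $yzxy$. Moreover,
$$N(xy)\cap N(xz)\ne\emptyset\quad\Longrightarrow\quad xy\equiv xz, \tag{2}$$
since a common neighbour $w$ gives $xy\equiv wx\equiv xz$.

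Given an edge, we can name its vertices $x,y,z$ so that $N(xy)$ meets $N(xz)$. Then
$$yz\equiv zx\equiv xy\equiv xz\equiv zy\equiv yx.$$
Every pair lies in an edge. So the equivalence classes define a colouring of the *unordered* pairs, in which the three pairs of any edge have the same colour. It suffices to show that there are at most two colours.

By (2), two pairs with a common vertex and different colours have disjoint neighbourhoods. Hence no vertex meets three colours, and no triangle of pairs has three colours.

Suppose there are at least three colours. Some vertex $v$ meets two of them, say red and blue. Let $uw$ have a third colour, green. Then $v\notin\{u,w\}$, and we may assume that $uv$ is red. Choose a blue pair $vz$. The set $N(uv)$ is disjoint from both $N(uw)$ and $N(vz)$, so there is a vertex $t\in N(uw)\cap N(vz)$. Now $uv$ is red, $ut$ is green and $vt$ is blue, a contradiction. $\square$

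**Lemma 3.** *For every $\alpha>0$ there is $C\ge1$ with the following property. Let $R$ be an $\alpha$-rich set in a $3$-graph $H$. Let $P_1,\dots,P_q$ be disjoint paths outside $R$, where $2\le q\le|R|/C$. Suppose that each of $P_1,P_2$ has at least three vertices and has one end marked as protected.*

*Then $P_1,\dots,P_q$ can be joined, as subpaths, into two disjoint paths by adding at most $Cq$ vertices of $R$. Both resulting paths have at least three vertices, and the protected ends are among their four ends.*

*Proof.* Choose $m$ large in terms of $\alpha$, and then $C$ large in terms of $m$ and $\alpha$.

**Claim.** *Let $R'$ be $(\alpha/2)$-rich with $|R'|\ge C$. Take three disjoint paths outside $R'$ with chosen ends $a_1b_1$, $a_2b_2$, $a_3b_3$. Then two of them can be joined at their chosen ends through at most $m^2$ vertices of $R'$.*

Let $T$ be the set of the six vertices $a_i,b_i$. Call $(x_1,\dots,x_m)\in(R')^m$ *good* if its entries are distinct and every pair in $T\cup\{x_1,\dots,x_m\}$ has more than $m/3$ neighbours among $x_1,\dots,x_m$.

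Choose the $x_h$ independently and uniformly from $R'$. Fix two of the $m+6$ listed vertices and condition on their values. If these are distinct, then each of the other $x_h$, of which there are at least $m-2$, is independently a neighbour of this pair with probability at least $1/3+\alpha/2$. Since $m$ is large, $m/3\le(1/3+\alpha/4)(m-2)$. By (H), the tuple fails to be good with probability at most
$$m^2/|R'|+(m+6)^2e^{-\alpha^2(m-2)/8}\le1/2.$$

The *pattern* of a good tuple is the $3$-graph on $T\cup[m]$ obtained from $H[T\cup\{x_1,\dots,x_m\}]$ by renaming each $x_h$ as $h$. The number of possible patterns is bounded in terms of $m$. By the pigeonhole principle and (E), there are sets $A_1,\dots,A_m\subseteq R'$ of size $m^2$ such that all tuples in $A_1\times\dots\times A_m$ are good and have the same pattern $F$. These sets are disjoint, because good tuples have distinct entries.

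For $i=1,2,3$, choose $c_i,d_i\in[m]$ so that $a_ib_ic_id_i$ is a path in $F$. Apply Lemma 2 to the subgraph of $F$ induced on $[m]$. For some $i\ne j$, it gives a walk $S$ in $[m]$ from $c_id_i$ to $d_jc_j$. A shortest such walk repeats no ordered pair of consecutive vertices, so it has at most $m^2$ terms. Now $a_ib_i\,S\,b_ja_j$ is a walk in $F$. Replacing the occurrences of each $h\in[m]$ by distinct vertices of $A_h$ turns it into a path in $H$. This proves the claim.

To prove the lemma, first extend each path with fewer than three vertices to three vertices, greedily within $R$. Then apply the claim $q-2$ times, always taking $R'$ to be the unused part of $R$. In total we use at most $(m^2+2)q\le\alpha Cq/2\le\alpha|R|/2$ vertices. So the unused part is always $(\alpha/2)$-rich and has size at least $|R|/2\ge C$.

While at least four paths remain, apply the claim to three that do not contain $P_1$. Then $P_1$ and $P_2$ lie in different paths until the last application. At every application, therefore, each of the three paths has an unprotected end, and we choose such an end. $\square$

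## 5. Proof of the theorem

Let $V=V(H)$, and let $C$ be the constant of Lemma 3 for $\alpha/2$. Put
$$\beta=\frac{\alpha}{10},\qquad \eta=\frac{\beta^2}{40},\qquad \mu=\frac{\eta\beta}{2}\Big(\frac{\alpha}{3}\Big)^8,\qquad \gamma=\frac{\mu}{200C}.$$
Thus $\gamma<\mu<\eta<\beta$. Let $n$ be large, and put $s=\lfloor\gamma n\rfloor$ and $r=\lfloor\mu s/12\rfloor$.

### Step 1. Two classes of interchangeable vertices

The *link* of a vertex $v$ is the graph of all pairs $ab$ with $abv\in E(H)$. Call two vertices, possibly equal, *twins* if their links share at least $\alpha\binom n2$ pairs. Each link has at least $(1/3+\alpha)\binom n2$ pairs. So every vertex is its own twin, and inclusion–exclusion gives:

**(T1)** *Among any three vertices, two are twins.*

A graph on $V$ with at least $\alpha\binom n2$ edges has a subgraph of minimum degree at least $\alpha(n-1)/2$. Choosing a graph path $abcd$ greedily in such a subgraph of the common link gives:

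**(T2)** *If $u,v$ are twins, then for at least $(\alpha n/3)^4$ quadruples $(a,b,c,d)$, both $abucd$ and $abvcd$ are paths in $H$.*

Call a set *closed* if any two of its vertices, possibly equal, have at least $\beta n$ common twins in $V$. Subsets of closed sets are closed, and so is any set of at least $\beta n$ pairwise twins. We claim that there are disjoint closed sets $X,Y$ with
$$|X|,|Y|\ge\beta n\qquad\text{and}\qquad |X\cup Y|\ge(1-2\beta)n. \tag{3}$$

If some closed set has at least $(1-2\beta)n$ vertices, split it into two nearly equal parts. Otherwise $V$ is not closed, so some $x,y$ have fewer than $\beta n$ common twins. Let $X$ be the set of non-twins of $x$, and let $Y$ be the set of non-twins of $y$ outside $X$. Then $|X\cup Y|>(1-\beta)n$, and by (T1) each of $X,Y$ consists of pairwise twins. If one had fewer than $\beta n$ vertices, the other would be a closed set with more than $(1-2\beta)n$ vertices. So both have at least $\beta n$ vertices and are closed, proving (3).

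We call $X$ and $Y$ the *classes*.

### Step 2. Two subgraphs in which to grow the ends

By (3), every pair has at least $n/3$ neighbours in $X\cup Y$. Hence at least $\binom{|X|}2n/9\ge2\eta n^3$ edges inside $X\cup Y$ have two or three vertices in $X$. Keep only the edges of the more frequent of these two types. Then, as long as some pair lies in at least one but fewer than $\eta n$ remaining edges, delete those edges. This deletes at most $\eta n^3/2$ edges.

Call the resulting $3$-graph $H_1$, and define $H_2$ in the same way with $X$ and $Y$ exchanged. They have the following properties.

- Each $H_i$ lies inside $X\cup Y$ and has at least $\eta n^3/2$ edges.
- All edges of $H_i$ have the same number of vertices in $X$. This number is at least two for $H_1$ and at most one for $H_2$.
- Every nonempty neighbourhood $N_{H_i}(xy)$ has at least $\eta n$ vertices and lies within one class.

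We call these nonempty neighbourhoods *targets*. There are at most $n^2$ targets.

### Step 3. Absorbers

Call $(v,B)$ a *request* if $B$ is a target and $v$ is a vertex of the class containing $B$. A *$(v,B)$-absorber* is a $10$-tuple of distinct vertices forming two paths
$$abwcd\qquad\text{and}\qquad a'b'zc'd'$$
such that $z\in B$ and both $abvcd$ and $a'b'wc'd'$ are also paths. Thus $v$ can replace $w$, and $w$ can replace $z$, which frees a vertex of $B$.

Every request has at least $\mu n^{10}$ absorbers. Indeed, choose $z\in B$ in at least $\eta n$ ways, and then a common twin $w$ of $v$ and $z$ in at least $\beta n$ ways. By (T2), each of the two quadruples can be chosen in at least $(\alpha n/3)^4$ ways. This gives at least $2\mu n^{10}$ tuples, of which only $O(n^9)$ repeat a vertex.

Choose $s$ disjoint $10$-tuples one after another, each uniformly among the tuples of distinct unused vertices. At any time, at most $100\gamma n^{10}\le\mu n^{10}/2$ tuples contain a used vertex. So for a fixed request, each choice is an absorber with probability at least $\mu/2$, whatever the earlier choices. There are at most $n^3$ requests, and $3r\le\mu s/4$. By (H) and the union bound, we can fix an outcome such that
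$$\text{every request has at least $3r$ absorbers among the chosen tuples.} \tag{4}$$

Discard the chosen tuples that are not absorbers for any request. The others consist of at most $2\gamma n$ disjoint five-vertex paths. The vertices outside these paths form an $(\alpha/2)$-rich set of size at least $n/2$. So Lemma 3 joins these paths into two disjoint paths $Q_1,Q_2$ with at most $12C\gamma n$ vertices in total.

### Step 4. Two paths with a small balanced leftover

We set aside the following, disjoint from each other and from $Q_1,Q_2$:

- edges $e_1\in E(H_1)$ and $e_2\in E(H_2)$, each viewed as a three-vertex path with one protected end;
- a set $Z$ consisting of $r$ vertices of $X$ and $r$ vertices of $Y$;
- an $(\alpha/2)$-rich set $R\subseteq X\cup Y$ of size $r$.

Together with $Q_1,Q_2$, these take up at most $12C\gamma n+6+3r<\mu n$ vertices. Any set of at most $\mu n$ vertices meets fewer than $\eta n^3/2$ edges, so $e_1$ and $e_2$ exist. The set $Z$ exists by (3). For $R$, choose $r$ unused vertices of $X\cup Y$ uniformly at random, one after another. At most $3\beta n$ vertices of $V$ are unavailable at any time, so each choice lies in a given neighbourhood with probability at least $1/3+0.7\alpha$. By (H) and the union bound, $R$ is $(\alpha/2)$-rich with positive probability.

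The vertices outside $Q_1,Q_2,e_1,e_2,Z,R$ induce a $3$-graph of minimum codegree at least $n/3$. Since $r=\Omega(n)$, Lemma 1 partitions them into at most $r/C-4$ paths. Apply Lemma 3, with the rich set $R$, to $e_1,e_2,Q_1,Q_2$ and these paths.

We obtain two disjoint paths, each with at least three vertices. They contain the five-vertex paths of all the chosen absorbers as subpaths, and the protected ends of $e_1,e_2$ are among their four ends. The set $W$ of uncovered vertices satisfies $Z\subseteq W\subseteq Z\cup R\subseteq X\cup Y$. Writing $\ell=|W|$, we therefore have
$$\ell\le3r\qquad\text{and}\qquad r\le|W\cap X|\le\ell-r. \tag{5}$$

### Step 5. Absorbing the leftover

We will prolong each $e_i$ beyond its protected end, using edges of $H_i$. All edges of $H_i$ have the same number of vertices in $X$, so along any path in $H_i$ the classes repeat with period three. Thus $e_i$ determines the class of each new position in advance, however the positions are filled.

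Let $f_i(j)$ be the number of positions of class $X$ among the first $j$ new positions after $e_i$. Among any three consecutive positions, at most one has class $Y$ if $i=1$, and at most one has class $X$ if $i=2$. Hence (5) gives
$$f_2(\ell)\le r\le|W\cap X|\le\ell-r\le f_1(\ell).$$
As $j$ runs from $0$ to $\ell$, the integer $f_1(j)+f_2(\ell-j)$ moves from $f_2(\ell)$ to $f_1(\ell)$, changing by at most one at each step. So for some $j$,
$$f_1(j)+f_2(\ell-j)=|W\cap X|.$$
We can therefore assign the vertices of $W$ bijectively to the first $j$ positions after $e_1$ and the first $\ell-j$ positions after $e_2$, so that each vertex is assigned to a position of its own class.

Fill these positions in order at each end. Suppose the next position is on the side of $e_i$, the current end there is $xy$, and $v\in W$ is assigned to this position. The pair $xy$ lies in an edge of $H_i$, so $B=N_{H_i}(xy)$ is a target. It lies in the class of this position, so $(v,B)$ is a request. Fewer than $\ell\le3r$ absorbers have been used so far, so (4) provides an unused $(v,B)$-absorber. Make the three changes
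$$abwcd\ \to\ abvcd,\qquad a'b'zc'd'\ \to\ a'b'wc'd',\qquad \cdots xy\ \to\ \cdots xyz.$$

We again have two disjoint paths. They cover exactly one more vertex, namely $v$, and the new last edge $xyz$ belongs to $H_i$. The chosen absorbers are disjoint from each other and from $e_1,e_2$. So the two substitutions disturb neither the other unused absorbers nor the two growing ends, and the process can continue.

After $\ell$ steps, the two paths cover $V$. $\blacksquare$
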